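\documentclass[12pt]{article}
\usepackage[body={17.5cm, 21cm},right=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\eps{\varepsilon}
\newcommand\Aa{\mathfrak A}
\newcommand\Bb{\mathfrak B}

\begin{document}

\begin{center}
{\LARGE \sc The Quantum Light Cone in Curved Space-Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Microcausality in curved space-time is known order by order in perturbation theory, and non-perturbatively in certain two-dimensional models. We prove a non-perturbative bound valid on every globally hyperbolic space-time of any dimension $D\ge2$. Add to any microcausal theory a bounded interaction, smeared over a length $\eps$ and of dimensionless strength $\lambda$. Then commutators are exponentially small in $1/\eps$, in operator norm, outside a cone whose speed exceeds that of light by $O(\lambda^{2/D})$. The coefficient is explicit and independent of the curvature and of the field content. In particular every continuum limit in which $\lambda\to0$ is exactly microcausal. An explicit construction for a scalar field shows that the exponent $2/D$ is optimal, through an effect that is invisible at each order of perturbation theory.
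\end{abstract}

\section{Prelude: Light Cones and Regulators}

A quantum field theory is microcausal if local observables commute at space-like separation. In flat space this property is usually derived from Lorentz invariance. Dubovsky, Nicolis, Trincherini and Villadoro \cite{DNTV} argued that the symmetry is inessential. They gave two formal arguments that a quantum theory has the light cones of its classical limit, in any curved space-time. They also identified the weak point: the theory has to be regularized, and regulators such as point-splitting alter the causal structure. They expected regularization to be harmless, since it only concerns short distances.

It is easy to see why this needs a proof. Suppose the fields at each vertex are smeared over a ball of radius $\eps$. A signal can then jump by $2\eps$ at every vertex. A term of order $n$ in perturbation theory overshoots the light cone by at most $O(n\eps)$, which tends to zero at fixed $n$. However, the exact evolution over a time $T$ contains terms with $n\sim T/\eps$, and in these the jumps can add up to a macroscopic distance. Whether they do is a non-perturbative question.

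Let us recall what is known. As a statement about formal power series, microcausality is a theorem on all globally hyperbolic space-times \cite{BF,HW}. Beyond perturbation theory, the light cone has been established for two-dimensional models, in flat space \cite{Segal,GJ} and in curved space \cite{Dimock,JM}. The dynamical algebras of ref.~\cite{BuF} exist in any dimension, but there causality is one of the defining relations. Closest to our setting is the work of Pinamonti \cite{Pin}, who regulates scalar interactions in Minkowski space by smearing the field and damping its large values. He obtains unitary $S$-matrices, and weak limits of them that retain some causal properties, although unitarity of the limit is not controlled. On the lattice, Lieb-Robinson bounds \cite{LR,HK,NS} give strict cones in the continuum limit \cite{CSE,Osb,MMST}, but these bounds do not reproduce the speed of light, even for free fields. Meanwhile microcausality in Lorentz-breaking states has become a source of constraints on effective theories \cite{HNPZ,CMM}.

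In this paper we determine how far a smeared interaction can move the light cone. Let $\lambda$ be the size of the interaction in cutoff units, and let $n^\mu$ be the unit normal to the time slices. We show that as $\eps\to0$ signals are confined to the cones of the effective metric
\be\label{eff}
G^{\mu\nu}=g^{\mu\nu}+\Big(\frac{\lambda}{\lambda_D}\Big)^{2/D}n^\mu n^\nu\;,\qquad
\frac1{\lambda_D}=2\,\omega_d\,d!\,\Big(\frac{2e}{D}\Big)^D\;,
\ee
provided $\lambda<\lambda_D$. Here $d=D-1$ and $\omega_d$ is the volume of the unit ball in $\mathbb R^d$; for instance $\lambda_4=1/(\pi e^4)$. The bound holds in all states and for time-dependent metrics, and the unperturbed theory need not be free. When $\lambda\to0$ it gives the conclusion of ref.~\cite{DNTV}, non-perturbatively. When $\lambda$ stays finite that conclusion can fail, and the failure can be as large as (\ref{eff}) allows, up to a constant factor. To our knowledge neither the bound nor its optimality has appeared before.

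In sect.~\ref{setup} we define the theories, state the results precisely, and list some models they cover. We prove the bound in sect.~\ref{proof}, first for short times and then globally. Its starting point is the standard commutator inequality of refs.~\cite{HK,NS}, which we use in the interaction picture as in refs.~\cite{FF,WH}. The new ingredients are an estimate that uses the exact light cone of the unperturbed theory, and a patching argument that makes the result independent of the curvature. In sect.~\ref{example} we construct an interaction that attains the exponent $2/D$. Sect.~\ref{discussion} discusses what is and is not settled.

\section{Causality, Smearing and Power Counting}\label{setup}

A smooth globally hyperbolic space-time can be written as $M=\mathbb R\times\Sigma$, with
\be
g=-N^2dt^2+\gamma_t
\ee
and with every slice $\Sigma_t$ a Cauchy surface \cite{BS}. We fix any such slicing. We write $t_p$ for the time of a point $p$ and $dp$ for the space-time volume element. A single point counts as a causal curve.

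For a smooth function $v\ge1$ on $M$, the metric with local speed of light $v$ is
\be
G_v=-v^2N^2dt^2+\gamma_t\;,\qquad G_v^{\mu\nu}=g^{\mu\nu}+(1-v^{-2})\,n^\mu n^\nu\;.
\ee
We call $v$ {\em admissible} if the slices are Cauchy surfaces for $G_v$ too. Constants are admissible in Minkowski space and on the cylinder. In any space-time, $v$ is admissible if it equals one outside a compact set.\footnote{Suppose $t$ is bounded above on a future-inextendible $G_v$-causal curve. Its speed is bounded near the support of $v-1$. If it returned to that support at times approaching the supremum, it would have an end point. Hence it is eventually $g$-causal, which contradicts the Cauchy property. The same applies to the past.} For admissible $v$ the causal future $J^+_v$ and past $J^-_v$ of a compact set are closed, and the intersection of such a future with such a past is compact.

We start from a {\em reference theory}. This consists of a separable Hilbert space and a von Neumann algebra $\Aa(Z)$ for each compact subset $Z$ of each slice. Our only assumption is
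\be\label{ref}
[\Aa(Z),\Aa(Z')]=0\qquad\mbox{if no $g$-causal curve joins $Z$ and $Z'$}\;.
\ee
In a free theory $\Aa(Z)$ is generated by the Cauchy data in $Z$, keeping even combinations of fermions. In a general microcausal theory one takes the observables in the domain of dependence of $Z$. Thus smearing in time is allowed as well.

The {\em cell} $b(p)$ is the closed ball of radius $\eps$ around $p$ in its slice. An {\em interaction of strength $\lambda$} is a weakly measurable family of self-adjoint operators, vanishing outside a fixed compact set $K$, with
\be\label{strength}
h(p)\in\Aa(b(p))\;,\qquad \|h(p)\|\le\lambda(p)\,\eps^{-D}\;.
\ee
So $\lambda$ bounds the action contained in a space-time volume $\eps^D$. Apart from (\ref{strength}), $h$ may depend on $\eps$ in any way. The evolution in the interaction picture is defined by
\be
i\partial_tU(t,s)=H(t)U(t,s)\;,\qquad U(s,s)=1\;,\qquad H(t)=\int_{\Sigma_t}h\,N\,d{\rm vol}_{\gamma_t}\;.
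\ee
Since $H$ is bounded, the Dyson series converges and $U$ is unitary. If $A\in\Aa(X)$ with $X\subset\Sigma_t$, the corresponding Heisenberg operator is $A_H=U(t,t_0)^\dagger A\,U(t,t_0)$, with $t_0$ earlier than $K$. For $B\in\Aa(Y)$ with $Y\subset\Sigma_s$ we then have
\be\label{heis}
\|[A_H,B_H]\|=\|[A,\,U(t,s)BU(t,s)^\dagger]\|\;.
\ee

We can now state the results. The first is the precise form of (\ref{eff}).
\begin{itemize}
\item[{\em (I)}] {\em Let $v$ be admissible, and let $\lambda\ge0$ be a continuous function on $K$ with
\be\label{cond}
\lambda(p)<\lambda_D\big(1-v(p)^{-2}\big)^{D/2}\;,\qquad p\in K\;.
\ee
Let ${\cal X},{\cal Y}\subset M$ be compact sets not joined by any $G_v$-causal curve. There are constants $C,c,\eps_0>0$ such that
\be\label{main}
\|[A_H,B_H]\|\le C\,\|A\|\,\|B\|\,e^{-c/\eps}
\ee
for all $\eps<\eps_0$ and all $A\in\Aa(X)$, $B\in\Aa(Y)$ with $X\subset{\cal X}$, $Y\subset{\cal Y}$. The constants are the same for all reference theories and all interactions of strength $\lambda$.}
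\item[{\em (II)}] {\em If $\sup_K\lambda\to0$ as $\eps\to0$, at any rate, then (\ref{main}) holds for every pair of compact sets that are space-like separated in the metric $g$.}
\item[{\em (III)}] {\em There is $c_D>0$ such that for each constant $0<\lambda\le1$ there is a speed $w\ge1+c_D\lambda^{2/D}$ with the following property. Take as reference theory the free Klein-Gordon field on any $M$. Let $\Gamma$ be any compact smooth curve that moves at speed $w$ relative to the slices. For all small $\eps$ there are an interaction of strength $\lambda$, supported within $O(\eps)$ of $\Gamma$, and unitaries $A,B$, localized within $O(\eps)$ of its two ends, such that $\|[A_H,B_H]\|=2$.}
\end{itemize}
By {\em (I)} and {\em (III)}, the largest signal velocity $v_{\max}$ compatible with strength $\lambda<\lambda_D$ obeys
\be\label{twosided}
1+c_D\,\lambda^{2/D}\;\le\; v_{\max}\;\le\;\big[1-(\lambda/\lambda_D)^{2/D}\big]^{-1/2}\;.
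\ee
In four dimensions the excess speed is of order $\sqrt\lambda$.

The exponential in (\ref{main}) survives renormalization. Consider smeared fields $\int f(p)\,{\cal O}_H(p)\,dp$, with $f$ a test function, ${\cal O}(p)\in\Aa(b(p))$, and $\|{\cal O}(p)\|$ bounded by some power of $1/\eps$. Under {\em (II)} the commutator of two such fields with space-like supports tends to zero in norm, even after multiplication by any number of other such fields. Hence every limit of their correlation functions, in any family of states, is exactly microcausal.

The hypothesis of {\em (II)} is ordinary power counting, as three examples show.

{\em Fermions.} By the anticommutation relations, a Dirac field averaged over a cell has norm $O(\eps^{-d/2})$. A four-fermion interaction with bare coupling $\kappa$ is therefore already bounded, and has strength $O(|\kappa|\eps^{2-D})$. In the two-dimensional Gross-Neveu model \cite{GN}, asymptotic freedom prescribes $\kappa\sim1/\log(1/\eps)$. So {\em (II)} applies to a theory that is renormalizable but not super-renormalizable.

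{\em Scalars.} Let $\phi_\eps$ be the field averaged over a cell. Following ref.~\cite{Pin}, replace a monomial $\kappa\phi^k$ by $\kappa\phi_\eps^k\exp(-\phi_\eps^2/\Phi^2)$. Its strength is $O(|\hat\kappa|\hat\Phi^k)$, where
\be
\hat\kappa=\kappa\,\eps^{D-k(D-2)/2}\;,\qquad \hat\Phi=\Phi\,\eps^{(D-2)/2}
\ee
are the bare coupling and the field cutoff in cutoff units. If all the $\hat\kappa$ in a polynomial tend to zero, counterterms included, then {\em (II)} applies with $\hat\Phi\to\infty$ slowly enough. For $\phi^4$ in $D=3$ the quartic and mass terms have $\hat\kappa=O(\eps)$, and $\hat\Phi=\eps^{-a}$ works for any $0<a<1/4$. In $D=4$ it is enough that the dimensionless bare couplings vanish, however slowly. If they are small but fixed, and $\hat\Phi$ is fixed, {\em (I)} applies instead.

{\em Sine-Gordon.} In $D=2$ the renormalized interaction $\eps^{-\beta^2/4\pi}\cos\beta\phi_\eps$ has strength $\eps^{2-\beta^2/4\pi}$. So {\em (II)} covers the whole range $\beta^2<8\pi$.

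\section{Microcausality beyond Perturbation Theory}\label{proof}

We prove {\em (I)} in two steps. The first shows that little leaks out of the cone during a short time $\tau$, which is independent of $\eps$ and small enough for the metric to be nearly constant. The second joins finitely many such intervals in such a way that the errors add and are never amplified.

We need one piece of notation. Call a closed set $\Lambda$ a {\em future set} if $J_v^+(\Lambda)\subset\Lambda$. Let $\Bb(\Lambda,r)$ be the von Neumann algebra generated by all $\Aa(Z)$ with $Z\subset\Lambda$ lying in a slice of time at most $r$. Since $v\ge1$, a future-directed $g$-causal curve cannot leave $\Lambda$. Therefore (\ref{ref}) gives
\be\label{comm}
[\Bb(\Lambda,r),\Aa(X)]=0\qquad\mbox{if }X\subset\Sigma_{r'}\,,\quad r'\ge r\,,\quad X\cap\Lambda=\emptyset\;.
\ee
For an operator $Q$ given at time $r$ we write $Q(r')=U(r',r)QU(r',r)^\dagger$.

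\subsection{Local Argument}\label{local}

We will show that there is a time $\tau>0$ with the following property. {\em Let $\Lambda,\Lambda'$ be future sets with $\Lambda$ contained in the interior of $\Lambda'$. There are $C,c>0$ such that, for small $\eps$,
\be\label{leak}
\|[h(p_0),Q(t_{p_0})]\|\le C\,\|Q\|\,e^{-c/\eps}
\ee
for all $r$, all $Q\in\Bb(\Lambda,r)$, and all $p_0\in K\setminus\Lambda'$ with $r\le t_{p_0}\le r+\tau$. The same holds if $Q$ is evolved with the interaction switched off on any measurable set.} It is important that $\tau$ does not depend on $\Lambda$ or $\Lambda'$.

We begin with the commutator inequality. Fix $p\in K$ with $t_p\ge r$. Let $S(p)$ be the set of $q\in K$ with $r\le t_q\le t_p$ whose cell is joined to $b(p)$ by a $g$-causal curve. Split $H=H_S+H'$, where $H_S$ is the contribution of $S(p)$. By (\ref{ref}), $H'$ commutes with $h(p)$ at all times between $r$ and $t_p$. Hence $f(r')=[h(p),Q(r')]$ satisfies
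\be
\partial_{r'}f=-i[H',f]-i\big[h(p),[H_S,Q(r')]\big]\;.
\ee
The first term generates a unitary conjugation and does not change the norm. Defining $F(p)=\|[h(p),Q(t_p)]\|$, we obtain
\be\label{ineq}
F(p)\le\|[h(p),Q]\|+2\|h(p)\|\int_{S(p)}F(q)\,dq\;.
\ee
Switching off part of the interaction in the evolution only removes part of the integral, so (\ref{ineq}) holds in that case too. We also have the trivial bound
\be
F\le F_{\max}\equiv2\|Q\|\,\eps^{-D}\max_K\lambda\;.
\ee

Next we choose coordinates. Given $p_0\in K$, put $v_0=v(p_0)$ and $\lambda_0=\lambda(p_0)$, and for $\theta>0$ define
\be\label{eta}
u=\frac{v_0}{1+\theta}\;,\qquad u'=\frac{u}{1+\theta}\;,\qquad
\eta=\frac{\lambda_0+\theta}{\lambda_D}\,\frac{u^D}{(u'^2-1)^{D/2}}\;.
\ee
At $\theta=0$, condition (\ref{cond}) says that $u'>1$ and $\eta<1$. By compactness we can fix $\theta>0$ so that both inequalities hold for every $p_0\in K$. Let $T=N(p_0)(t-t_{p_0})$, and let $x$ be coordinates on $\Sigma$ centered at $p_0$ with $\gamma_{ij}(p_0)=\delta_{ij}$. We obtain them by linear changes from finitely many charts. By uniform continuity there is $R>0$, independent of $p_0$, such that in the box $|T|,|x|\le R$:
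\begin{itemize}
\item[{\em (a)}] $g$-causal curves have $|dx/dT|\le1+\theta$, and coordinate lengths in a slice are at most $1+\theta$ times the proper lengths;
\item[{\em (b)}] curves with $|dx/dT|\le u$ are $G_v$-causal;
\item[{\em (c)}] $dp\le(1+\theta)\,dT\,d^dx$, and $\lambda\le\lambda_0+\theta$ on $K$.
\end{itemize}
We fix $\tau$ so that $uN(p_0)\tau\le R/4$ for all $p_0\in K$.

Now take $\Lambda,\Lambda'$ and $p_0$ as in the claim, and restrict attention to times between $r$ and $t_{p_0}$. The closure of $K\setminus\Lambda'$ is compact and disjoint from $\Lambda$. So there is $0<\delta\le R/4$, independent of $p_0$, such that the ball $T=0$, $|x|\le2\delta$ misses $\Lambda$. Consider the two backward cones
\be
{\cal C}_1:\ |x|\le\delta-uT\;,\qquad\qquad {\cal C}_2:\ |x|\le2\delta-uT\;.
\ee
Both lie in $|x|\le3R/4$. By {\em (b)}, every point of ${\cal C}_2$ is in the $G_v$-past of the ball. Since $\Lambda$ is a future set, ${\cal C}_2$ misses $\Lambda$.

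Let $p\in K\cap{\cal C}_1$. For small $\eps$ its cell lies in ${\cal C}_2$, so the first term in (\ref{ineq}) vanishes by (\ref{comm}). A $g$-causal curve followed backward from that cell stays in ${\cal C}_2$, because $1+\theta<u$. It follows from {\em (a)} that every $q\in S(p)$ lies in the box and obeys
\be\label{range}
|x_q-x_p|\le(1+\theta)(T_p-T_q+2\eps)\;.
\ee

We compare $F$ with the weight
\be
W(T,x)=\int d\hat k\;e^{\nu(uT+\hat k\cdot x)}\;,\qquad \nu=\frac{D}{2u\eps}\;,
\ee
where the integral is the average over unit vectors $\hat k\in\mathbb R^d$. The integral we need is the Laplace transform of the flat light cone,
\be\label{laplace}
\int_{|y|\le\zeta}d\zeta\,d^dy\;e^{-\nu(u'\zeta-\hat k\cdot y)}=\frac{\omega_d\,d!}{\nu^D\,(u'^2-1)^{D/2}}\;.
\ee
To derive it, boost to the frame where the exponent is $-\nu\sqrt{u'^2-1}\,\zeta$; the spatial integral then gives $\omega_d\zeta^d$.

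For fixed $\hat k$, integrate the exponential in $W$ over $S(p)$ using the variables $y=x_q-x_p$ and $\zeta=(1+\theta)(T_p-T_q+2\eps)$. By (\ref{range}) the domain lies in $|y|\le\zeta$. The Jacobian cancels the factor $1+\theta$ in {\em (c)}, and the shift by $2\eps$ produces $e^{2\nu u\eps}=e^D$. Averaging over $\hat k$ we find
\be\label{contract}
2\|h(p)\|\int_{S(p)}W(q)\,dq\;\le\;2(\lambda_0+\theta)\,\eps^{-D}\,\frac{e^D\,\omega_d\,d!}{\nu^D(u'^2-1)^{D/2}}\;W(p)\;=\;\eta\,W(p)\;.
\ee
This is where the constant $\lambda_D$ and the exponent $D/2$ come from.

In the rest of the box $W$ is large. Indeed, for $|x|\le R$ the directions with $\hat k\cdot x\ge|x|-\delta/2$ form a fraction of the sphere that is at least some $\alpha>0$, depending only on $\delta/R$ and $d$. Outside ${\cal C}_1$ we have $uT+|x|>\delta$, and so $W\ge\alpha\,e^{\nu\delta/2}$.

Let $\mu$ be the supremum of $F/W$ over the points of $K$ in the box with $r\le t\le t_{p_0}$. It is finite. Inside ${\cal C}_1$, eqs.~(\ref{ineq}) and (\ref{contract}) give $F/W\le\eta\mu$. Outside ${\cal C}_1$ we have $F/W\le F_{\max}\alpha^{-1}e^{-\nu\delta/2}$. Since $\eta<1$, the second expression bounds $\mu$. Finally $W(p_0)=1$, so
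\be
F(p_0)\le\frac{2\max_K\lambda}{\alpha}\,\|Q\|\,\eps^{-D}\exp\Big(-\frac{D\delta}{4u\eps}\Big)\;.
\ee
The power of $\eps$ is absorbed by lowering the constant in the exponent. This proves (\ref{leak}).

\subsection{Global Argument}\label{global}

Let $X\subset\Sigma_t$ and $Y\subset\Sigma_s$. The hypothesis of {\em (I)} is symmetric, so we may assume $s\le t$. Fix an integer $n$ such that $n\tau$ exceeds the time extent of ${\cal X}\cup{\cal Y}$.

The set $J_v^-({\cal X})$ is closed and misses ${\cal Y}$. We can therefore choose compact sets ${\cal Y}={\cal Y}_0,{\cal Y}_1,\dots,{\cal Y}_{2n}$, each contained in the interior of the next, all of which miss $J_v^-({\cal X})$. The future sets $\Lambda_k=J_v^+({\cal Y}_k)$ then miss ${\cal X}$. Moreover $\Lambda_k$ lies in the interior of $\Lambda_{k+1}$. This is because every point of ${\cal Y}_k$, together with its causal future, lies in the open chronological future of a point of ${\cal Y}_{k+1}$.

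Suppose that $Q\in\Bb(\Lambda_{2k},r)$ and $r\le r'\le r+\tau$. Let $\tilde Q(r')$ be the result of evolving $Q$ with the interaction switched off outside $\Lambda_{2k+1}$. For small $\eps$ the cells of all points of the compact set $K\cap\Lambda_{2k+1}$ lie in $\Lambda_{2k+2}$. Every term of the truncated Dyson series then belongs to $\Bb(\Lambda_{2k+2},r')$, and so
\be
\tilde Q(r')\in\Bb(\Lambda_{2k+2},r')\;,\qquad\|\tilde Q(r')\|=\|Q\|\;.
\ee
To compare it with the true evolution, differentiate $U(r',\rho)\tilde Q(\rho)U(r',\rho)^\dagger$ with respect to $\rho$ and integrate from $r$ to $r'$. Only the omitted interaction contributes:
\be\label{duhamel}
\|Q(r')-\tilde Q(r')\|\le\int_{p\in K\setminus\Lambda_{2k+1},\ r\le t_p\le r'}\|[h(p),\tilde Q(t_p)]\|\,dp\;\le\;C\,{\rm vol}(K)\,\|Q\|\,e^{-c/\eps}\;.
\ee
The last step is (\ref{leak}) for the pair $\Lambda_{2k},\Lambda_{2k+1}$ and the truncated evolution.

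We start from $B\in\Bb(\Lambda_0,s)$, divide $[s,t]$ into $n$ equal intervals, and make this replacement in each of them. Unitary evolution preserves the norm of the errors already made. Thus we arrive at an operator $\tilde B\in\Bb(\Lambda_{2n},t)$ with
\be\label{approx}
\|U(t,s)BU(t,s)^\dagger-\tilde B\|\le n\,C\,{\rm vol}(K)\,\|B\|\,e^{-c/\eps}\;,
\ee
where $C$ and $c$ are the worst of $n$ pairs of constants. By (\ref{comm}), $\tilde B$ commutes with $A$. Together with (\ref{heis}) this proves {\em (I)}. The constants depend only on the geometry, $K$, $\lambda$, $v$, ${\cal X}$ and ${\cal Y}$.

To deduce {\em (II)}, take a smooth compactly supported function $0\le\chi\le1$ equal to one on $K$, and put $v_j=1+\chi/j$. These functions are admissible. We claim that for some $j$ no $G_{v_j}$-causal curve joins ${\cal X}$ and ${\cal Y}$. Otherwise there is such a curve for every $j$, and we may assume that all of them run from ${\cal Y}$ to ${\cal X}$. They lie in the compact set $J^+_{v_1}({\cal Y})\cap J^-_{v_1}({\cal X})$ and are uniformly Lipschitz in $t$. By the Arzel\`a-Ascoli theorem a subsequence converges to a curve from ${\cal Y}$ to ${\cal X}$. The limit is $G_{v_j}$-causal for every $j$, hence $g$-causal, which is a contradiction. Fix such a $j$, and a positive constant obeying (\ref{cond}) for $v=v_j$. For small $\eps$ the strength is below this constant, and {\em (I)} applies.

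\section{Non-Perturbative Example: A Superluminal Relay}\label{example}

The estimates above count every cell in the light cone as if all of them could cooperate, so one might expect them to be wasteful. We now prove {\em (III)} by constructing an interaction in which the cells do cooperate.

The exponent can be anticipated as follows. A signal with speed $1+1/L$ has to gain one cell on a light ray every $L$ cells. During that time, the cells that are almost null separated from both its initial and final positions fill a sheet of length $L$, thickness one, and width $\sqrt L$ in the $d-1$ transverse directions. There are about $L^{D/2}$ of them. If their actions add coherently they perform a finite operation when $\lambda L^{D/2}\sim1$.

To realize this we combine three known ideas. Operations on extended regions can relay a signal faster than light \cite{Sorkin,Jubb}. Periodic functions of oscillator variables behave as qubits \cite{GKP}. Entangled qubits accumulate small rotations coherently \cite{BIWH}.

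We work first in Minkowski space, in units $\eps=1$. Fix an integer $\ell\ge1$ and let $L=d\ell^2$. The $j$-th {\em layer} $P_j$ consists of the sites
\be
a=(t,x^1,x_\perp)=\Big(2Lj+k\,,\;\big(2L+\tfrac14\big)j+k\,,\;y\Big)\;,\qquad
k\in\{0,\dots,L-1\}\,,\quad y\in\{0,\dots,\ell-1\}^{d-1}\;.
\ee
Each layer has $d\ell^D$ sites, and the layers advance at the speed
\be
w=1+\frac1{8L}\;.
\ee
We use the layers $P_0,\dots,P_{n+1}$. In the first and the last we keep only the site with $k=0$, $y=0$, which in any layer we call $a_j$. Two sites are {\em linked} if they belong to consecutive layers.

Around each site take the open double cone
\be
\Omega_a=\{p:\ |t_p-t_a|+|x_p-x_a|<2/5\}\;,\qquad {\rm vol}(\Omega_a)=V_D\equiv\frac{2\omega_d}{D}\Big(\frac25\Big)^D\;.
\ee
These regions are disjoint, and different layers occupy disjoint intervals of time. For every $p\in\Omega_a$, the triangle inequality shows that $\Omega_a$ lies in the domain of dependence of $b(p)$. Thus bounded functions of the field smeared in $\Omega_a$ belong to $\Aa(b(p))$.

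For linked sites we have $\Delta t>L$, $\Delta x^1=\Delta t+\frac14$ and $|\Delta x_\perp|^2<L$. Hence
\be
\tfrac14\le|\Delta x|-\Delta t\le\tfrac14+\frac{|\Delta x_\perp|^2}{2\,\Delta x^1}<\tfrac34\;.
\ee
Moving the two sites apart in time, each by less than $3/8$, makes them null separated. So a null geodesic joins $\Omega_a$ to $\Omega_{a'}$ whenever $a$ and $a'$ are linked.

Let $\phi$ be the free field in a Fock representation, with $[\phi(f),\phi(f')]=iE(f,f')$. We need real test functions $f_a$, supported in $\Omega_a$, such that
\be\label{pairing}
E(f_a,f_{a'})=\begin{cases}\pm\pi&\mbox{if $a$ and $a'$ are linked}\,,\\ 0&\mbox{otherwise}\,.\end{cases}
\ee
We use a standard fact, valid in every globally hyperbolic space-time: $E$ maps test functions to smooth solutions, but its kernel is singular at every pair of points joined by a null geodesic \cite{DH,Rad}.

It follows that for linked sites the bilinear form $E$ on $C_c^\infty(\Omega_a)\times C_c^\infty(\Omega_{a'})$ has infinite rank. Indeed, if the rank were finite we could choose finitely many $f_i,f'_i$ with $E(f_i,f'_j)=\delta_{ij}$ and write $E(f,f')=\sum_iE(f,f_i')E(f_i,f')$. The kernel would then be smooth on $\Omega_a\times\Omega_{a'}$. A form of infinite rank remains non-zero when finitely many linear conditions are imposed on its arguments.

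Now go through the links one at a time. For the link $e=\{a,a'\}$ choose $f_{a,e}$ and $f_{a',e}$, supported in the respective regions, with $E(f_{a,e},f_{a',e})=\pi$ and with zero pairing against all functions chosen for earlier links. Then $f_a=\sum_{e\ni a}f_{a,e}$ satisfies (\ref{pairing}).

Let ${\rm sq}$ be the $2\pi$-periodic square wave, equal to $1$ on $[0,\pi)$ and to $-1$ on $[\pi,2\pi)$, and define
\be
\sigma_a={\rm sq}\big(\phi(f_a)\big)\;,\qquad \sigma_a^\dagger=\sigma_a\;,\qquad\sigma_a^2=1\;.
\ee
For unlinked sites these operators commute. For linked sites they anticommute. To see this, note that conjugation by $e^{i\phi(f_{a'})}$ shifts $\phi(f_a)$ by $\pm\pi$, and so reverses the sign of $\sigma_a$. Hence $\sigma_a$ anticommutes with $e^{i\phi(f_{a'})}$, and therefore with $\sigma_{a'}$, which is an odd function of this unitary.

Put $S_j=\sigma_{a_j}$. For $a\in P_j$ the two operators $\sigma_a$ and $S_j$ anticommute with exactly the same $\sigma$'s. Their product therefore commutes with all the $\sigma$'s. These products are finitely many commuting self-adjoint involutions, so they have a non-zero joint eigenspace ${\cal H}_0$. This space is invariant under all the $\sigma$'s, and on it
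\be
\sigma_a=\xi_a\,S_j\;,\qquad \xi_a=\pm1\;,\qquad a\in P_j\;.
\ee
On ${\cal H}_0$ a whole layer acts as a single qubit operator.

We choose the interaction
\be\label{relay}
h(p)=\frac{\pi}{4\,d\ell^D\,{\rm vol}(\Omega_a)}\;\xi_a\,\sigma_a\qquad\mbox{for }p\in\Omega_a\,,\quad a\in P_1\cup\dots\cup P_n\;,
\ee
and $h=0$ elsewhere. On ${\cal H}_0$ the evolution through layer $j$ is exactly $e^{-i\pi S_j/4}$. Conjugation by this unitary turns any $Q$ that anticommutes with $S_j$ into $-iS_jQ$. Take $B=S_0$ and $A=S_{n+1}$. By induction on the layers,
\be
UBU^\dagger=(-i)^n\,S_n\cdots S_1S_0\qquad\mbox{on }{\cal H}_0\;.
\ee
This is a unitary that anticommutes with $A$. By (\ref{heis}), $\|[A_H,B_H]\|=2$ for every $n$.

It remains to choose $\ell$. Let it be the smallest integer larger than $\ell_*=[\pi/(4dV_D\lambda)]^{1/D}$. Then the strength of (\ref{relay}) is strictly less than $\lambda$. Since $\omega_d\le2^d$, we have $dV_D<(4/5)^D<\pi/4$. So $\ell_*>1$ for $\lambda\le1$, and $\ell\le2\ell_*$. Therefore
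\be
w-1=\frac1{8d\ell^2}\ge c_D\,\lambda^{2/D}\;,\qquad c_D=\frac1{32d}\Big(\frac{4dV_D}{\pi}\Big)^{2/D}\;.
\ee

The construction carries over to any $M$ and any curve $\Gamma$ of speed $w$. Mark points on $\Gamma$ at equal intervals $\int N\,dt=2L\eps$, starting from one end. Choose a smooth orthonormal frame along $\Gamma$ whose time axis is $n^\mu$ and whose first spatial axis is along the velocity. At each marked point place a layer and its regions $\Omega_a$, using normal coordinates for this frame in units of $\eps$.

As $\eps\to0$ at fixed $\ell$, the rescaled metric and slicing converge smoothly to the flat ones on bounded sets. Any two consecutive layers converge to the flat configuration, uniformly along the compact curve. We used five geometric facts: disjointness of the regions, time ordering of the layers, inclusion in the domains of dependence, the null geodesics between linked regions, and the bound on the strength. Each holds with a strict margin, so each persists for small $\eps$. The algebraic part of the argument is unchanged, and {\em (III)} follows.

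This violation of microcausality cannot be seen in perturbation theory. Each nested commutator in the Dyson series advances $B$ by at most one layer. All terms of $[A_H,B_H]$ of order less than $n$ therefore vanish, and $n$ grows like $1/\eps$. Every fixed order is exactly zero for small $\eps$, while the sum has norm two.

\section{Discussion}\label{discussion}

We have shown that a smeared interaction of strength $\lambda$ widens the light cone by at most $O(\lambda^{2/D})$, and that it can widen it by that order. Neither the curvature nor the field content enters eq.~(\ref{twosided}). The expectation of ref.~\cite{DNTV} that the regulator leaves no trace is thus correct whenever the strength vanishes with the cutoff length. For any fixed positive strength it fails for some interaction. The example also shows that perturbative proofs of microcausality cannot by themselves exclude such a failure.

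The proof gives somewhat more than small commutators. By (\ref{approx}), an evolved operator is exponentially close in norm to one that is strictly localized in a neighborhood of the cone. That operator depends only on the interaction inside this neighborhood. This is the quantum counterpart of the classical domain of dependence.

The fractional power may be compared with perturbations of commuting spin Hamiltonians, whose Lieb-Robinson velocity is at most linear in the perturbation \cite{WH}. There the unperturbed dynamics does not propagate. Here it spreads a signal over a whole light front, and for $D>2$ the transverse width of the front enhances the effect.

Several things are not established. We have not constructed continuum limits, or shown that they are interacting; the result is that any limit obtained under the hypothesis of {\em (II)} is microcausal. The interactions must be bounded, so polynomial interactions of bosons need a field cutoff as part of the regulator. We do not know a gauge-invariant regulator of the form (\ref{strength}) for non-abelian gauge theories. The two constants in (\ref{twosided}) do not match. Finally, the interaction (\ref{relay}) is engineered and involves wavelengths that may be much shorter than $\eps$. It shows that no better bound follows from the strength alone, but not that a familiar model is superluminal. It would be interesting to know how much smaller the widening is for smooth potentials acting on low-energy states.

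\end{document}
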